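\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{calculation}[theorem]{Calculation}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Yc}{\mathcal{Y}}
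\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\bfrak}{\mathfrak{b}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\tr}{tr}

\title[Steinberg deformation rings]{Steinberg deformation rings for $GL_2$ and $GL_3$:\\ a short proof of the Cohen--Macaulay property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Xc_{\St}$ be the Steinberg component of the space of $l$-adic Langlands parameters for $GL_n$, where $n=2$ or $3$ and the local field has residue field of order $q$ prime to $l$. For $l>n$ and $q\equiv 1 \bmod l$, Funck and Shotton proved that $\Xc_{\St}$ is Cohen--Macaulay with normal, reduced special fibre. We give a short proof of their theorem, assuming only that $l\nmid 1+q+\dots+q^{n-1}$. We keep their resolution, but replace the modular representation theory in their argument by the cohomology of line bundles on projective space.
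\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix distinct primes $l$ and $p$ and a power $q$ of $p$. Let $\Oc$ be the ring of integers of a finite extension $E$ of $\Q_l$, let $\varpi$ be a uniformiser, and put $\F=\Oc/\varpi$. For a local field with residue field $\F_q$, the framed tame Langlands parameters for $GL_n$ form the affine $\Oc$-scheme
\[\mathcal{M}=\{(\Phi,\Sigma)\in GL_n\times GL_n : \Phi\Sigma=\Sigma^q\Phi\}.\]
Its \emph{Steinberg component} $\Xc_{\St}$ is the closure, with its reduced structure, of the set of $\overline{E}$-points at which $\Sigma$ is regular unipotent. We prove the following.

\begin{theorem}\label{thm:main}
Suppose that $n\in\{2,3\}$ and that
\[l\nmid 1+q+\dots+q^{n-1}.\]
Then the scheme $\Xc_{\St}$ is Cohen--Macaulay, and its special fibre $\Xc_{\St,\F}$ is reduced, irreducible and normal.
\end{theorem}

If $l>n$ and $q\equiv 1\bmod l$, then the sum is congruent to $n$ and the hypothesis holds. Theorem~\ref{thm:main} therefore contains the main theorem of Funck and Shotton \cite[Theorem~1.1]{FS}. It also applies, for instance, when $n=3$ and $q\equiv -1\bmod l$. Our purpose is to simplify the proof; we do not revisit the explicit equations or the class group that are also determined in \cite{FS}.

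For $n=2$ the Cohen--Macaulay property goes back to Shotton's calculations in \cite{Shotton}, and for banal $l$ Funck \cite{Funck} showed that $\Xc_{\St}$ is smooth. In characteristic zero, Vilonen and Xue \cite{VX} proved that the null-cone of tuples of $3\times3$ matrices has rational singularities, and Ngo \cite{Ngo} used their theorem to obtain the same for commuting nilpotent tuples. More recently, Sempliner and Yang \cite{SY} have used the categorical local Langlands correspondence to prove normality and the Cohen--Macaulay property for commuting schemes. None of these results is used below.

The proof in \cite{FS} follows Snowden \cite{Snowden}, whose method is a form of the geometric technique of Kempf and Weyman \cite{Kempf,Weyman}. One adds to $(\Phi,\Sigma)$ a flag that both matrices preserve, and a Koszul complex reduces the problem to the vanishing of certain cohomology groups of the exterior powers of a vector bundle $\xi$. In \cite{FS} this is done over $\F$, and $\xi$ is the homogeneous bundle attached to two copies of a Borel subalgebra $\bfrak$. The vanishing is the hard part. Adapting \cite{VX}, Funck and Shotton obtain it by analysing the weights of $\bfrak$, $\bfrak\otimes\bfrak$, $\Lambda^2\bfrak\otimes\bfrak$ and their twists, using the Borel--Weil--Bott theorem in characteristic $l$, Kempf vanishing and the linkage principle.

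We borrow this geometric framework, reproving what we need of it, but describe $\xi$ differently. For $n=3$, a flag is given by a column $v$ and a row $w$ with $wv=0$. Once the traces are fixed, the conditions relating $(\Phi,\Sigma)$ to the flag are twelve equations, each linear in $v$ or in $w$, with two bilinear relations between them. This gives a presentation
\[0\to\Oc(-1,-1)^{2}\to\Oc(-1,0)^{6}\oplus\Oc(0,-1)^{6}\to\xi\to0,\]
and the vanishing becomes a count of degrees on $\PP^2\times\PP^2$, of the kind familiar from multigraded regularity \cite{MS}. The count is valid over $\Oc$, so it identifies the coordinate ring directly. As a result we also avoid lifting from the special fibre, proving birationality, and estimating the singular locus.

The paper is arranged as follows. Section~\ref{sec:resolution} sets up the resolution and deduces Theorem~\ref{thm:main} from a statement about its cohomology. Section~\ref{sec:bundles} constructs $\xi$ and reduces that statement to one vanishing result, which is proved in section~\ref{sec:cohomology}.

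\section{Resolution of the Steinberg component}
\label{sec:resolution}

Throughout, $n$ is $2$ or $3$ and $\tau=1+q+\dots+q^{n-1}$. The hypothesis that $\tau$ is a unit in $\Oc$ enters only through Lemma~\ref{lem:twist}.

\subsection{The schemes $\Zc$, $\Yc$ and $\Xc$}

Let $\Spec S$ be the affine space over $\Oc$ of pairs $(\Phi,\Sigma)$ of $n\times n$ matrices with $\tr\Phi=\tau$ and $\tr\Sigma=n$. Let $\Fc$ be the $\Oc$-scheme of complete flags $0=F_0\subset F_1\subset\dots\subset F_n$ in $n$-space, and put $\Pc=\Fc\times\Spec S$. As in \cite[\S2]{FS}, we consider closed subschemes
\[\Yc\subset\Zc\subset\Pc.\]
Here $\Zc$ is the locus where $\Phi$ and $\Sigma$ preserve the flag and act on $F_i/F_{i-1}$ by $q^{n-i}$ and $1$ respectively, and $\Yc$ is cut out in $\Zc$ by $\Phi\Sigma=\Sigma^q\Phi$.

By a \emph{chart} we mean an open subset $U\subset\Fc$ together with a basis of $\Oc_U^n$ adapted to the universal flag. Over a chart we write $\Phi$ and $\Sigma$ in that basis. Their entries, with the two $(2,2)$-entries omitted, are then coordinates on $U\times\Spec S$ over $U$. The subscheme $\Zc$ is obtained by fixing the values of $4$ of these coordinates if $n=2$, and of $10$ if $n=3$.

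\begin{lemma}\label{lem:Y}
The scheme $\Yc$ is integral and $\Oc$-flat, and $\Yc_\F$ is integral and normal. The inclusion $\Yc\subset\Pc$ is a regular immersion, of codimension $4$ if $n=2$ and $11$ if $n=3$.
\end{lemma}

\begin{proof}
If $n=2$, then over a chart the points of $\Zc$ are the pairs
$\Phi=\left(\begin{smallmatrix}q&a\\0&1\end{smallmatrix}\right)$,
$\Sigma=\left(\begin{smallmatrix}1&d\\0&1\end{smallmatrix}\right)$.
These all satisfy $\Phi\Sigma=\Sigma^q\Phi$, so $\Yc=\Zc$ is an $\AA^2$-bundle over $\PP^1$ and the lemma is clear.

If $n=3$, then over a chart $\Zc$ is $U\times\AA^6$, with
\[\Phi=\begin{pmatrix}q^2&a&b\\0&q&c\\0&0&1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}1&d&e\\0&1&f\\0&0&1\end{pmatrix}.\]
Put $a'=a-\binom{q}{2}d$ and write $E_{13}$ for the matrix unit in position $(1,3)$. Multiplying out gives
\begin{equation}\label{eq:h}
\Phi\Sigma-\Sigma^q\Phi=hE_{13},\qquad h=a'f-qcd+q(q-1)e.
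\end{equation}
So $\Yc$ is a Cartier divisor in $\Zc$, and it is a Zariski-locally trivial bundle over $\Fc$ with fibre $\Cc=\{h=0\}\subset\AA^6$. It is $\Oc$-flat because $\varpi\nmid h$.

Let $K$ be $E$ or $\F$, so that $q\neq0$ in $K$. If $q\neq1$ in $K$, then solving for $e$ gives $\Cc_K\cong\AA^5$. Otherwise $\Cc_K$ is the product of a line and the quadric cone $a'f=cd$. In both cases $\Cc_K$ is geometrically integral and normal, and hence so is $\Yc_K$. Finally, $\Yc$ is integral because it is flat with integral generic fibre.
\end{proof}

Let $A$ be the image of $S\to H^0(\Yc,\Oc_\Yc)$. It is a domain, and $\Xc=\Spec A$ is the scheme-theoretic image of $\Yc$ in $\Spec S$.

\begin{lemma}\label{lem:twist}
If $\tau\in\Oc^\times$, then $(\lambda,\Phi,\Sigma)\mapsto(\lambda\Phi,\Sigma)$ is an isomorphism from $\GG_m\times\Xc$ to $\Xc_{\St}$.
\end{lemma}

\begin{proof}
The identities $\det\Phi=q^{n(n-1)/2}$, $\det\Sigma=1$ and $\Phi\Sigma=\Sigma^q\Phi$ hold on $\Yc$, and hence in $A$. The formula therefore defines a morphism $\GG_m\times\Xc\to\mathcal{M}$. The image of the corresponding ring homomorphism contains
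\[\lambda=\tau^{-1}\tr(\lambda\Phi)\qquad\text{and}\qquad
\lambda^{-1}=q^{n(n-1)/2}\lambda^{n-1}\det(\lambda\Phi)^{-1},\]
and so also the entries of $\Phi$ and $\Sigma$. Thus the morphism is a closed immersion. Its source is reduced, so it remains to identify its image as a set.

Let $\Yc^\circ\subset\Yc_E$ be the open subset where $\Sigma$ is regular. The coordinates above show that it is nonempty, so it is dense in $\Yc$. It is therefore enough to show that $(\GG_m\times\Yc^\circ)(\overline{E})$ maps onto the set of $(\Phi,\Sigma)\in\mathcal{M}(\overline{E})$ with $\Sigma$ regular unipotent; it clearly maps into this set. Given such a pair, $\Phi$ preserves the complete flag
\[F_i=\ker(\Sigma-1)^i=\ker(\Sigma^q-1)^i.\]
In an adapted basis the entries $\Sigma_{i,i+1}$ are nonzero, so the $(i,i+1)$-entry of $\Phi\Sigma=\Sigma^q\Phi$ gives $\Phi_{ii}=q\Phi_{i+1,i+1}$. Hence $(F_\bullet,\lambda^{-1}\Phi,\Sigma)$ lies in $\Yc^\circ(\overline{E})$ for $\lambda=\Phi_{nn}$.
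\end{proof}

Let $\Nc$ be the normal bundle of $\Yc$ in $\Pc$, and put $\omega_\Yc=\omega_{\Pc/S}|_\Yc\otimes\det\Nc$. Sections~\ref{sec:bundles} and~\ref{sec:cohomology} establish the following.

\begin{theorem}\label{thm:resolution}
The map $S\to H^0(\Yc,\Oc_\Yc)$ is surjective, and
\[H^i(\Yc,\Oc_\Yc)=H^i(\Yc,\omega_\Yc)=0\qquad\text{for all } i>0.\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:main}}

We use two standard facts.
\begin{enumerate}
\item[(a)] \emph{Grothendieck duality} \cite[III.7.3 and III.11.1]{RD}. Let $P$ be smooth and projective over $S$ of relative dimension $m$, and let $Y\subset P$ be a regular closed immersion of codimension $k$ with normal bundle $N$. Then
\[\RHom_S(R\Gamma(Y,\Oc_Y),S)\cong R\Gamma(Y,\omega_{P/S}|_Y\otimes\det N)[m-k].\]
\item[(b)] A finitely generated module $M$ over a regular ring $R$ is Cohen--Macaulay if $\Ext^i_R(M,R)$ is nonzero for only one value of $i$ (localise and apply \cite[Corollary~3.5.11]{BH}).
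\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:twist}, it suffices to show that $A$ is Cohen--Macaulay and that $A/\varpi$ is a normal domain. Theorem~\ref{thm:resolution} gives $R\Gamma(\Yc,\Oc_\Yc)=A$. We apply (a) to $\Yc\subset\Pc$, for which $k-m=n^2-1$, and obtain
\[\Ext^i_S(A,S)\cong H^{i-(n^2-1)}(\Yc,\omega_\Yc).\]
By Theorem~\ref{thm:resolution} this vanishes for $i\neq n^2-1$, so $A$ is Cohen--Macaulay by (b).

Since $\Yc$ is flat, the sequence $0\to\Oc_\Yc\xrightarrow{\varpi}\Oc_\Yc\to\Oc_{\Yc_\F}\to0$ is exact. As $H^1(\Yc,\Oc_\Yc)=0$, it gives
\[A/\varpi=H^0(\Yc_\F,\Oc_{\Yc_\F}).\]
This ring is the intersection of the local rings of the normal integral scheme $\Yc_\F$ inside its function field, and so it is a normal domain.
\end{proof}

\section{A vector bundle of equations}
\label{sec:bundles}

We now resolve the ideal sheaf $\Ic_\Zc\subset\Oc_\Pc$ by a Koszul complex. Bundles on $\Fc$ are pulled back to $\Pc$ without change of notation.

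\subsection{The bundle $\xi$}

If $n=2$, then $\Fc=\PP^1$, and its homogeneous coordinates form a column $v$ spanning $F_1$. We put $\Lc=\Oc(1)$ and $\xi=\Oc(-1)^4$. The entries of $(\Phi-q)v$ and $(\Sigma-1)v$ define a map $\xi\to\Oc_\Pc$.

If $n=3$, then $\Fc$ is the divisor $wv=0$ in $\PP^2\times\PP^2$, where the column $v$ spans $F_1$ and the row $w$ has kernel $F_2$. We put $\Lc=\Oc(1,1)$. The twelve entries of
\begin{equation}\label{eq:twelve}
(\Phi-q^2)v,\qquad(\Sigma-1)v,\qquad w(\Phi-1),\qquad w(\Sigma-1)
\end{equation}
define a map
\[\Ec:=\Oc(-1,0)^6\oplus\Oc(0,-1)^6\longrightarrow\Oc_\Pc.\]
Because $wv=0$, they satisfy the two relations
\begin{align*}
w\cdot\bigl((\Phi-q^2)v\bigr)-\bigl(w(\Phi-1)\bigr)\cdot v&=0,\\
w\cdot\bigl((\Sigma-1)v\bigr)-\bigl(w(\Sigma-1)\bigr)\cdot v&=0.
\end{align*}
The coefficients of these relations define a map $\Kc:=\Oc(-1,-1)^2\to\Ec$ whose composite with $\Ec\to\Oc_\Pc$ is zero. It is the inclusion of a subbundle, since $w$ vanishes nowhere and the two relations involve disjoint sets of summands of $\Ec$. We obtain a vector bundle
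\[\xi=\Ec/\Kc\]
of rank $10$ and a map $\xi\to\Oc_\Pc$.

\begin{proposition}\label{prop:sheaves}
With this notation:
\begin{enumerate}
\item the Koszul complex of $\xi\to\Oc_\Pc$ gives a finite exact sequence
\[\cdots\to\Lambda^3\xi\to\Lambda^2\xi\to\xi\to\Ic_\Zc\to0;\]
\item if $n=3$, the ideal sheaf of $\Yc$ in $\Zc$ is isomorphic to $\Lc|_\Zc$;
\item $\omega_\Yc$ is isomorphic to $\Lc^2|_\Yc$ if $n=2$ and to $\Lc|_\Yc$ if $n=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
The construction is compatible with change of basis, so over a chart we may take $v$ to be the first standard column and $w$ the last standard row.

(1) If $n=2$, the four equations become $\Phi_{11}-q$, $\Phi_{21}$, $\Sigma_{11}-1$ and $\Sigma_{21}$. If $n=3$, then \eqref{eq:twelve} lists first columns and last rows. Each $(3,1)$-entry appears twice, and passing to the quotient by $\Kc$ identifies the two copies. So $\xi$ has a basis mapping to
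\[\Phi_{11}-q^2,\ \Phi_{21},\ \Phi_{31},\ \Phi_{32},\ \Phi_{33}-1,\qquad
\Sigma_{11}-1,\ \Sigma_{21},\ \Sigma_{31},\ \Sigma_{32},\ \Sigma_{33}-1.\]
In both cases these functions define $\Zc$, because the traces determine the $(2,2)$-entries. They are part of a system of coordinates over $U$, so they form a regular sequence.

(2) The matrix $vw$ spans a line subbundle $\Lc^{-1}$ of the trivial bundle of $3\times3$ matrices, and over a chart it equals $E_{13}$. By \eqref{eq:h}, the restriction of $\Phi\Sigma-\Sigma^q\Phi$ to $\Zc$ is a section of $\Lc^{-1}|_\Zc$, given locally by the nonzerodivisor $h$. Its zero scheme is $\Yc$, which proves the claim.

(3) For both values of $n$ we have $\omega_{\Pc/S}\cong\Lc^{-2}$ and $\det\xi\cong\Lc^{-4}$. For $n=3$ these follow from adjunction and from $\det\Ec\cong\Lc^{-6}$, $\det\Kc\cong\Lc^{-2}$. By (1), the conormal bundle of $\Zc$ in $\Pc$ is $\xi|_\Zc$. Hence $\det\Nc\cong\Lc^4|_\Yc$ if $n=2$, while for $n=3$ part (2) gives $\det\Nc\cong\Lc^3|_\Yc$.
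\end{proof}

\begin{remark}
If $l>n$ and $q\equiv1\bmod l$, then on the special fibre the trace form identifies $\xi$ with the pullback of the bundle $\bfrak\oplus\bfrak$ of \cite{FS}. In that setting parts (2) and (3) appear in \cite[\S3]{FS}, and part (2) goes back to \cite{Ngo}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:resolution}}

Calculation~\ref{calc:wedge} below states that, for all $j,t\ge0$,
\begin{equation}\label{eq:vanishing}
H^i(\Pc,\Lambda^j\xi\otimes\Lc^t)=0\qquad\text{whenever } i\ge\max(1,j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:resolution}]
Let $i\ge1$ and $t\ge0$. By \eqref{eq:vanishing}, the group $H^{i+j-1}(\Pc,\Lambda^j\xi\otimes\Lc^t)$ vanishes for every $j\ge1$. Breaking the resolution of Proposition~\ref{prop:sheaves}(1) into short exact sequences, we deduce that
\[H^i(\Pc,\Ic_\Zc\otimes\Lc^t)=0.\]
The case $j=0$ of \eqref{eq:vanishing} gives $H^i(\Pc,\Lc^t)=0$. It follows that the map $S=H^0(\Pc,\Oc_\Pc)\to H^0(\Zc,\Oc_\Zc)$ is surjective, and that $H^i(\Zc,\Lc^t|_\Zc)=0$ for all $i\ge1$ and $t\ge0$.

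Both conclusions remain true with $\Yc$ in place of $\Zc$. For $n=2$ the two schemes are equal. For $n=3$ this follows by taking cohomology in the exact sequences
\[0\to\Lc^{t+1}|_\Zc\to\Lc^t|_\Zc\to\Lc^t|_\Yc\to0\]
supplied by Proposition~\ref{prop:sheaves}(2). By Proposition~\ref{prop:sheaves}(3), both $\Oc_\Yc$ and $\omega_\Yc$ have the form $\Lc^t|_\Yc$ with $t\ge0$, so the theorem follows.
\end{proof}

\section{Cohomology of the exterior powers of $\xi$}
\label{sec:cohomology}

It remains to prove \eqref{eq:vanishing}. We start with line bundles.

\begin{calculation}\label{calc:line}
Let $n=3$ and $r,s,t\ge0$. If $i\ge\max(1,r+s)$, then
\[H^i(\Pc,\Oc(-r,-s)\otimes\Lc^t)=0.\]
\end{calculation}

\begin{proof}
Let $Q=\PP^2_S\times_S\PP^2_S$. Since $\Pc$ is a divisor of bidegree $(1,1)$ in $Q$, it is enough to show that
\[H^i(Q,\Oc(t-r,t-s))\qquad\text{and}\qquad H^{i+1}(Q,\Oc(t-r-1,t-s-1))\]
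both vanish. The cohomology of $\Oc(x)$ on $\PP^2_S$ is free over $S$, and the only nonzero higher cohomology is $H^2$ for $x\le-3$. By the K\"unneth formula, $\Oc_Q(x,y)$ can therefore have higher cohomology only in degree $2$, which requires $\min(x,y)\le-3$, or in degree $4$, which requires $\max(x,y)\le-3$.

So if the first group is nonzero, then $i=2$ and $r+s\ge3$, or $i=4$ and $r+s\ge6$. If the second is nonzero, then $i=1$ and $r+s\ge2$, or $i=3$ and $r+s\ge4$. Each of these contradicts $i\ge r+s$.
\end{proof}

\begin{calculation}\label{calc:wedge}
Let $j,t\ge0$. If $i\ge\max(1,j)$, then $H^i(\Pc,\Lambda^j\xi\otimes\Lc^t)=0$.
\end{calculation}

\begin{proof}
If $n=2$, then $\Pc=\PP^1_S$ and we need only consider $i=1$. Then $j\le1$, and the bundle is a sum of copies of $\Oc(t-j)$ with $t-j\ge-1$, so its $H^1$ vanishes.

Let $n=3$. The case $j=0$ is contained in Calculation~\ref{calc:line}, so let $j\ge1$. There is an exact sequence
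\[0\to\Rc\to\Lambda^j\Ec\to\Lambda^j\xi\to0\]
in which $\Rc$ is the image of $\Kc\otimes\Lambda^{j-1}\Ec$. The bundle $\Lambda^j\Ec$ is a sum of line bundles $\Oc(-r,-s)$ with $r,s\ge0$ and $r+s=j$, and $\Kc\otimes\Lambda^{j-1}\Ec$ is a sum of such line bundles with $r+s=j+1$. Calculation~\ref{calc:line} therefore gives
\[H^i(\Pc,\Lambda^j\Ec\otimes\Lc^t)=0\qquad\text{and}\qquad
H^{i+1}(\Pc,\Kc\otimes\Lambda^{j-1}\Ec\otimes\Lc^t)=0.\]
By the first equality, it suffices to show that $H^{i+1}(\Pc,\Rc\otimes\Lc^t)=0$.

If $j=1$, then $\Rc=\Kc$ and this is the second equality. If $j\ge2$, then $i+1\ge3$. Now $\Pc$ is projective over $\Spec S$ with three-dimensional fibres, so coherent sheaves on $\Pc$ have no cohomology above degree $3$ \cite[Corollary~III.11.2]{Hartshorne}. Hence $H^{i+1}(\Pc,-)$ preserves surjections of coherent sheaves, and the second equality again gives what we need.
\end{proof}

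\end{document}
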